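\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,fullpage}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\pst}{\mathrm{pst}}
\newcommand{\et}{\text{\upshape \'et}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Triple symbols and iterated integrals for general curves}
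\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Besser, Loeffler and Zerbes used finite-polynomial cohomology in \cite{BLZ} to describe the syntomic regulators of classes in $K_0$, $K_1$ and $K_2$ supported on curves, in terms of a cohomological triple symbol. Their formulae allow bad reduction, but they see only a ``convenient'' crystalline quotient of the cohomology, and the symbol is not evaluated by $p$-adic integration.

We give formulae for the whole regulator of every such class on an abelian variety or a product of projective curves of positive genus, with no condition on the reduction, the monodromy or the eigenvalues of Frobenius. We also decide in which of the three cases the answer can be written using Vologodsky's iterated integrals. For $K_1$ and $K_2$ it is always a global triple index, by a reciprocity law for iterated integrals of arbitrary length. For $K_0$ there is no such expression: for a very general curve of genus at least $3$, the primitive coordinates of the regulator of the diagonal cycle are algebraically independent over the field generated by all iterated integrals defined over the algebraic closure of its field of definition.
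\end{abstract}

\maketitle

\section{Preliminaries on mixed representations}

\subsection{The weight grading}

Let $K$ be a finite extension of $\Qp$, which we enlarge whenever necessary. Differential forms and de Rham cohomology have coefficients in $\Kb$. For a de Rham representation $V$ of $G_K$ we put $D(V)=\DD_{\dR}(V)\otimes_K\Kb$.

Fix a branch of the logarithm, given by $\ell=\log p\in K$. It determines an isomorphism $\iota_\ell:\DD_{\pst}(V)\otimes\Kb\to D(V)$, and
\begin{equation}\label{eq:branch}
\iota_{\ell+u}=\iota_\ell\circ\exp(\varepsilon uN),
\end{equation}
where $\varepsilon\in\QQ^\times$ depends only on the normalization of $N$.

Consider a finite-dimensional vector space $D$ in characteristic $0$, with an increasing filtration $W$ preserved by two operators $M$ and $N$. Suppose that $M$ is semisimple with integer eigenvalues and that $[M,N]=-2N$. We call $D$ \emph{mixed} if, for all $w$ and all $k\ge0$, the operator $N^k$ maps the $(w+k)$-eigenspace of $M$ on $\gr^W_wD$ isomorphically onto the $(w-k)$-eigenspace. Then $\gr^WD$ is an $\mathfrak{sl}_2$-module, with lowering operator $N_0=\gr N$, semisimple operator $M-w$ on $\gr^W_w$, and a raising operator $N^+$. A splitting of $W$ identifies $D$ with $\gr^WD$, and lets us write $N=\sum_{k\ge0}N_k$ with $N_k$ of degree $-k$.

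The following result is Deligne's (see \cite{Schw}); splittings of this kind were applied to Weil--Deligne representations by Betts and Litt \cite{BL}.

\begin{proposition}[Deligne]\label{prop:split}
If $D$ is mixed, there is a unique $M$-stable splitting $D=\bigoplus D_w$ of $W$ such that $[N^+,N_k]=0$ for all $k\ge1$. It is compatible with tensor products, duals, and linear maps respecting $W$, $M$ and $N$. In particular, if $v\in W_wD$ satisfies $Mv=wv$ and $Nv=0$, then $v\in D_w$.
\end{proposition}

\begin{proof}
Changing the splitting conjugates $N$ by an operator $1+u+\cdots$ commuting with $M$, with $u$ of some degree $-k<0$ and the other terms of lower degree. This fixes $N_j$ for $j<k$ and adds $[u,N_0]$ to $N_k$. In the $\mathfrak{sl}_2$-module of endomorphisms of degree $-k$, the element $u$ is an arbitrary vector of weight $k$, while $N_k$ has weight $k-2$. Since $k\ge1$, the map $\operatorname{ad}N_0$ from weight $k$ to weight $k-2$ is injective, with image complementary to $\ker(\operatorname{ad}N^+)$. Existence and uniqueness follow by induction on $k$.

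The compatibilities follow from uniqueness; for a map $f:D\to D'$, apply it to the automorphism $(v,v')\mapsto(v,v'+f(v))$ of $D\oplus D'$. The last assertion is the case of a map from a line.
\end{proof}

A \emph{mixed representation} is a de Rham representation $V$, filtered by subrepresentations $W_wV$, whose Frobenius eigenvalues on $\DD_{\pst}(V)$ are Weil numbers, and for which $\DD_{\pst}(V)$ is mixed when $M$ records the weights of these eigenvalues. It is \emph{pure} if $W$ has a single jump. Extensions of pure representations of one weight are pure, when they are de Rham, and so are direct summands. By uniqueness, the splitting of $\DD_{\pst}(V)$ is stable under $\varphi$ and $G_K$. We transport it to $D(V)$ by $\iota_\ell$; from now on, ``weight'' refers to this grading.

The first cohomology of an abelian variety is pure of weight $1$, by the weight--monodromy theorem in degree one. Hence $H^1_c(X_{\Kb},\Qp)$ is mixed of weights $0$ and $1$ for any smooth $X$, being an extension of such a representation by an Artin representation.

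\subsection{The logarithm of an extension}

Let $V$ be mixed of weights $\le0$, and let $\xi\in H^1_g(K,V)$ be the class of a de Rham extension $0\to V\to E\to\Qp\to0$. Then $E$ is mixed, with $W_0E=E$ and $W_wE=W_wV$ for $w<0$. Choose liftings $e_F\in\Fil^0D(E)$ and $e_W\in D(E)_0$ of $1$.

\begin{definition}
For $\mu\in\Fil^1D(V^*)$ with no component of weight $0$, we set $\lambda_\mu(\xi)=\mu(e_F-e_W)$.
\end{definition}

This is independent of the liftings, additive in $\xi$, and compatible with morphisms of mixed representations and with extension of $K$.

\begin{proposition}\label{prop:inj}
Suppose $V$ has negative weights. Then $\lambda_\mu(\xi)$ is a polynomial in $\ell$ for each $\mu\in\Fil^1D(V^*)$, and these polynomials determine $\xi$.
\end{proposition}

\begin{proof}
We have $e_W=\iota_\ell(e)$ for a unique $e\in\DD_{\pst}(E)$ of weight $0$, which is fixed by $\varphi$ and $G_K$. The first claim follows from \eqref{eq:branch}. If all the polynomials vanish, then $\iota_\ell(e)\in\Fil^0$ for every $\ell$, so $\iota_0(N^ke)\in\Fil^0$ for every $k$. Let $m$ be maximal with $N^me\ne0$. The submodule spanned by $e,\dots,N^me$ has $t_H\ge0$ and $t_N=-m(m+1)/2$. Weak admissibility forces $m=0$, and then $e$ splits the extension.
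\end{proof}

\begin{remark}
Since $e$ is fixed by $\varphi$, on a convenient crystalline quotient $\lambda_\mu$ is the Bloch--Kato logarithm used in \cite{BLZ}. The idea of recovering the remaining part of a regulator from its dependence on $\log p$ is Besser's \cite{Bes25}.
\end{remark}

Let $G$ be $\Gm$ or an abelian variety, and $\kappa_G\in H^1_{\et}(G,V_pG)$ the Kummer class. Its restriction to $G_{\Kb}$ identifies $(V_pG)^*$ with $H^1(G_{\Kb},\Qp)$. For an invariant form $\alpha$ and $P\in G(K)$ we have
\begin{equation}\label{eq:kummer}
\lambda_\alpha(P^*\kappa_G)=\alpha(\log_GP).
\end{equation}
For $\Gm$ this is \cite[1.35]{Nek}. For abelian varieties it is \cite[Example 3.10.1]{BK}, since a lifting of $1$ in $\DD_{\mathrm{cris}}(E)^{\varphi=1}$ has weight $0$ by Proposition \ref{prop:split}.

\section{A reciprocity law for general curves}

\subsection{Summary of Vologodsky's theory}

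Let $C$ be a smooth projective geometrically connected curve over $K$, let $S\subset C(K)$ be finite and non-empty, and put $Y=C\setminus S$. For points $y,y'$ of $Y$, let $\cA_{y,y'}$ be the coordinate ring of the unipotent de Rham torsor of paths from $y$ to $y'$, and $R_{y,y'}$ its linear dual.

The ring $\cA_{y,y'}$ is spanned by words $[\omega_1|\cdots|\omega_m]$ with $\omega_i\in\Omega^1(Y)$. The words in a set of representatives for a basis of $H^1_{\dR}(Y)$ form a basis, so $R_{y,y'}$ is a space of non-commutative power series. Composition of paths, the left factor being traversed first, is dual to deconcatenation of words. Words of length $m$ in logarithmic forms lie in $\Fil^m$. The weight filtration begins as follows: $W_0$ consists of the constants, $W_1$ adds the forms without residues, and $W_2$ adds all forms and the words of length two in forms without residues.

\begin{theorem}[Vologodsky, Andreatta--Iovita--Kim]\label{thm:vol}\leavevmode
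\begin{enumerate}
\item The coordinate ring $\cA^{\et}_{y,y'}$ of the $\Qp$-unipotent \'etale path torsor is a union of mixed representations. We have $D(\cA^{\et}_{y,y'})=\cA_{y,y'}$, compatibly with both filtrations, with products and coproducts, and with the inclusions of $H^1$ when $y=y'$.
\item The unique element $\bp_{y,y'}\in R_{y,y'}$ of weight $0$ with $\bp_{y,y'}(1)=1$ is Vologodsky's canonical path.
\item Fix $b\in Y(K)$. The functions $I(w):y\mapsto\bp_{b,y}(w)$ are locally analytic and satisfy $dI([w|\omega])=I(w)\omega$. Near $x\in S$, on a punctured disc independent of the branch, they are polynomials in $\log t$ with meromorphic coefficients, where $t$ is a local parameter.
\end{enumerate}
\end{theorem}

See \cite[Theorem B and \S3]{Vol} and \cite{AIK}, and \cite{BL,KL} for this formulation. The comparison in (1) comes from matching the universal pointed unipotent local system with the universal pointed unipotent connection. Vologodsky characterizes his path by $\varphi\bp=\bp$ and $N^a\bp\in W_{-a-1}$ for $a\ge1$. The element of weight $0$ has these properties, because $N_0\bp=0$ and $(\operatorname{ad}N_0)^{k-1}N_k=0$.

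All primitives below are Vologodsky primitives, and so are unique up to a global constant. We write $\cA=\cA_{b,b}$ and $R=R_{b,b}$. The weight-one part of $\cA$ is $H^1_{\dR}(C)$, and we denote the projection onto it by
\[\Psi:\cA\to H^1_{\dR}(C).\]
For a unit $f$ we have $\Psi(\dlog f)=0$, since $\dlog f$ is pulled back from $H^1(\Gm)$, which has weight $2$. We normalize traces so that $\omega\cup\omega'=\sum_x\Res_x(\omega'\int\omega)$ on $H^1_{\dR}(C)$, and compatibly with Gysin maps in higher dimensions.

\subsection{Local indices}

For $x\in S$, let $\partial_x$ be the derivation $\partial/\partial(\log t)$ of $\Kb((t))[\log t]$. It is independent of $t$ and commutes with $d$. Let $F=f+r\log t$ and $F'=f'+r'\log t$, where $r,r'$ are constants and $f,f'$ are Laurent series with constant terms $f_0,f_0'$. A direct calculation gives
\begin{equation}\label{eq:double}
\langle F,F'\rangle_x:=\partial_x\Big(\int F\,dF'\Big)-rF'=\Res(f\,df')+r'f_0-rf_0'.
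\end{equation}
This is Besser's antisymmetric \emph{double index} \cite{Bes00b}.

Let $\bp$ be the expansion at $x$ of the series $y\mapsto\bp_{b,y}$. It satisfies $d\bp=\bp\,\Omega$, with $\Omega$ free of logarithms. Hence
\[c_x=(\partial_x\bp)\,\bp^{-1}\]
has constant coefficients, and is an element of $R$. We call its values \emph{local indices}. Explicitly,
\[\partial_xI([\omega_1|\cdots|\omega_m])=\sum_{k=1}^mc_x([\omega_1|\cdots|\omega_k])\,I([\omega_{k+1}|\cdots|\omega_m]).\]
Comparing with \eqref{eq:double}, we find that for all forms $\alpha,\beta$, and all $\eta$ without residues,
\begin{equation}\label{eq:low}
c_x(\alpha)=\Res_x\alpha,\qquad c_x([\alpha|\beta])=\langle I(\alpha),I(\beta)\rangle_x,\qquad c_x([\eta|\alpha|\beta])=\langle I([\eta|\alpha]),I(\beta)\rangle_x.
\end{equation}

\begin{proposition}\label{prop:cx}
The element $c_x$ is homogeneous of weight $-2$.
\end{proposition}

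\begin{proof}
Moving $b$ conjugates $c_x$ by a canonical path, which has weight $0$. So we may take $b$ in the punctured disc of Theorem \ref{thm:vol}(3). On this disc
\[\bp_{b,y}=\exp\big(c_x\log(t(y)/t(b))\big)\,U(y),\]
where $U$ is free of logarithms and $U(b)=1$. For any branch, the right-hand side solves $d\bp=\bp\,\Omega$ and takes the value $1$ at $b$. So the formula holds for all branches, with the same $c_x$ and $U$.

Choose $y$ with $a=\operatorname{ord}_p(t(y)/t(b))\ne0$. Replacing $\ell$ by $\ell+u$ multiplies $\bp_{b,y}$ on the left by $\exp(auc_x)$. By \eqref{eq:branch}, it also replaces $\bp_{b,y}$ by $\exp(\varepsilon uN)\bp_{b,y}$. Hence
\[N^k\bp_{b,y}=(a/\varepsilon)^kc_x^k\,\bp_{b,y}\qquad(k\ge0).\]
Both $M$ and $N$ are derivations for the composition of paths, and $M\bp_{b,y}=0$. The case $k=1$ therefore gives $Mc_x=-2c_x$, and the cases $k=1,2$ together give $Nc_x=0$. Finally, $c_x$ kills $W_1\cA$ by \eqref{eq:low}, so $c_x\in W_{-2}R$. Now apply the last assertion of Proposition \ref{prop:split} to each truncation of $R$ by length.
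\end{proof}

\subsection{The reciprocity law}

\begin{theorem}\label{thm:recip}
For all $\omega_1,\dots,\omega_m\in\Omega^1(Y)$ we have
\[\sum_{x\in S}c_x([\omega_1|\cdots|\omega_m])=\sum_{k=1}^{m-1}\Psi[\omega_1|\cdots|\omega_k]\cup\Psi[\omega_{k+1}|\cdots|\omega_m].\]
\end{theorem}

\begin{proof}
The two sides are the linear forms $\sum c_x$ and $\cup\circ(\Psi\otimes\Psi)\circ\Delta$ on $\cA$, where $\Delta$ is the coproduct. Both vanish outside weight $2$: the first by Proposition \ref{prop:cx}, and the second because $\Delta$ respects the grading. So it is enough to compare them on $W_2\cA$. Both kill the constants. On words of length one the identity is the residue theorem. On $[\omega|\omega']$, with $\omega,\omega'$ without residues, both sides equal $\omega\cup\omega'$.
\end{proof}

For $m=2$ this is Besser's formula \cite{Bes17}
\begin{equation}\label{eq:two}
\sum_x\langle F_\alpha,F_\beta\rangle_x=\Psi\alpha\cup\Psi\beta.
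\end{equation}
By the residue theorem it holds for any primitives $F_\alpha,F_\beta$ of $\alpha,\beta$. The general case is a $p$-adic analogue of the Riemann period relations for iterated integrals.

\subsection{The triple symbol}

A class in $H^1_{\dR,c}(Y)$ is represented by a form $\eta\in\Omega^1(Y)$ together with a Laurent series primitive at each $x\in S$. If $F_\eta$ is a primitive of $\eta$, we may write these local primitives as $F_\eta+a_x$, with $a_x\in\Kb$. By \eqref{eq:two}, the pairing with $\beta\in H^1_{\dR}(Y)$ is
\begin{equation}\label{eq:pair}
\eta\cup\beta=\sum_x\Res_x\big((F_\eta+a_x)\beta\big)=\eta\cup\Psi\beta+\sum_xa_x\Res_x\beta.
\end{equation}
The class $\eta$ has weight $1$ exactly when it kills $\ker\Psi\subset H^1_{\dR}(Y)$, that is, when the $a_x$ are all equal. In that case we always choose $F_\eta$ so that they are zero.

\begin{definition}\label{def:symbol}
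Let $\eta\in H^1_{\dR,c}(Y)$, and let $F_\alpha,F_\beta$ be primitives of logarithmic forms $\alpha,\beta$. Suppose that $\eta$ has weight $1$, or that $\Psi\alpha\otimes\Psi\beta=0$. We put
\[[\eta;F_\alpha,F_\beta]=\eta\cup\big(\Psi[\alpha|\beta]+F_\alpha(b)\Psi\beta-F_\beta(b)\Psi\alpha\big)+\sum_xa_x\langle F_\alpha,F_\beta\rangle_x.\]
For $\eta\in H^1_{\dR}(C)$, we use its unique lifting of weight $1$.
\end{definition}

Conjugation by $\bp=\bp_{b',b}$ gives a graded isomorphism $\cA_{b',b'}\to\cA_{b,b}$, which sends $[\alpha|\beta]$ to $[\alpha|\beta]+\bp(\alpha)\beta-\bp(\beta)\alpha$. So the symbol does not depend on $b$. It is antisymmetric in its last two arguments, because $[\alpha|\beta]+[\beta|\alpha]$ is the product of $\alpha$ and $\beta$ in $\cA$, and so has weights $\ge2$.

\begin{remark}
This symbol takes the place of the one in \cite[\S3.2]{BLZ}, with primitives playing the role of liftings to finite-polynomial cohomology. For $\eta\in H^1_{\dR}(C)$ it is always defined. If $S$ is a single point, only the weights $1$ and $2$ occur among non-empty words of length $\le2$. Since $N_1=0$ in Proposition \ref{prop:split}, $\Psi$ is then the unique retraction of their span onto $H^1_{\dR}(C)$ commuting with Frobenius and $N$.
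\end{remark}

\begin{theorem}\label{thm:index}
For all $\eta\in H^1_{\dR,c}(Y)$, all $f\in\mathcal{O}(Y)^\times$ and all logarithmic forms $\alpha$, we have
\[[\eta;\log f,F_\alpha]=\sum_{x\in S}\Big\langle\log f,\ \int F_\eta\alpha+a_xF_\alpha\Big\rangle_x.\]
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:recip} to $[\eta|\alpha|\dlog f]$. As $\Psi(\dlog f)=0$, only the term $k=1$ survives. By \eqref{eq:low} and antisymmetry we obtain
\[\sum_x\langle I(\dlog f),I([\eta|\alpha])\rangle_x=\eta\cup\Psi[\dlog f|\alpha].\]
Replacing $I(\dlog f)$ by $\log f$ adds $\log f(b)\sum_x\Res_x(I(\eta)\alpha)$ to the left side, and this equals $\log f(b)\,\eta\cup\Psi\alpha$ by \eqref{eq:two}. Next, $\int F_\eta\alpha$ differs from $I([\eta|\alpha])$ by a linear combination of $F_\alpha$ and $1$, and these contribute nothing, again by \eqref{eq:two}. Adding the terms involving $a_x$ gives the result.
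\end{proof}

When the $a_x$ vanish, the right-hand side is the global triple index $\langle\log f,F_\eta;F_\alpha\rangle_{\mathrm{gl}}$ of \cite{BdJ,Bes12}, formed with Vologodsky integrals.

\section{Application to regulators}

Let $X$ be a smooth geometrically connected $K$-variety of dimension $d$, and let $n\in\{0,1,2\}$. We study the groups
\[H^{2d-2+n}_{\mathrm{mot}}(X,d-1+n)=\mathrm{CH}^{d-1+n}(X,n)\otimes\QQ,\]
whose elements are represented by:
\begin{itemize}
\item combinations of curves in $X$, if $n=0$;
\item combinations of curves equipped with a rational function, if $n=1$;
\item combinations of curves equipped with a Steinberg symbol, if $n=2$.
\end{itemize}
For $d=3-n$ these are the three cases of \cite[\S3.1]{BLZ}. Under good reduction and integrality hypotheses they were treated by Besser in \cite{Bes00a}, \cite{Bes12} and \cite{Bes00b} respectively, the last two by means of Coleman integrals. The formulae of \cite{BLZ} allow bad reduction, after projection to a quotient on which $N=0$ and certain Frobenius eigenvalues are excluded; versions of that formalism with coefficients are developed in \cite{HW,ABSV}. For $n=2$, Besser \cite{Bes21} evaluated the pairing of the regulator with forms in $\ker N$ by Vologodsky integrals.

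We need none of these hypotheses. As in \cite{Bes12}, we pair the regulator with products of classes of degree one; for a general $X$ this gives only part of it. Our method is to locate the regulator in the fundamental group of the supporting curve. Over $\mathbf{C}$ this idea goes back to Harris \cite{Har} and Pulte \cite{Pul}; see also \cite{DRS}, and \cite{Col} for $K_1$.

\subsection{Cup products of Kummer classes}

Let $L$ be a representation of $G_K$. If $z\in H^{k+1}_{\et}(X,L)$ vanishes on $X_{\Kb}$, the Hochschild--Serre spectral sequence gives a class
\[r(z)\in H^1\big(K,H^k(X_{\Kb},\Qp)\otimes L\big).\]
We fix signs by $r(\rho\cup\xi)=\rho\otimes\bar\xi$ for $\rho\in H^1(K,L)$, where the bar denotes restriction to $X_{\Kb}$. Then $r(z\cup\xi)=r(z)\cup\bar\xi$, and $r$ commutes with pullbacks and Gysin maps. If $z$ comes from motivic cohomology, then by \cite[Theorem B]{NN} the class $r(z)$ lies in $H^1_g$ and is the image of the syntomic regulator of $z$. It is this class which is partly computed in \cite{BLZ}.

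\begin{proposition}\label{prop:cup}
For $j=1,2$ let $g_j:Y\to G_j$ be a morphism to $\Gm$ or to an abelian variety, let $\alpha_j$ be an invariant form on $G_j$, and put $F_j=\alpha_j(\log_{G_j}g_j)$. Let $\eta\in H^1_{\dR,c}(Y)$, and assume $\eta$ has weight $1$ if neither $G_j$ is $\Gm$. Then $r(g_1^*\kappa_{G_1}\cup g_2^*\kappa_{G_2})$ lies in $H^1_g$, and
\[\lambda_{\eta\otimes\alpha_1\otimes\alpha_2}\big(r(g_1^*\kappa_{G_1}\cup g_2^*\kappa_{G_2})\big)=[\eta;F_1,F_2].\]
\end{proposition}

\begin{proof}
Put $H=H^1(Y_{\Kb},\Qp)$ and $\pi=\pi_1(Y_{\Kb},b)$, so that $\pi_1(Y,b)=\pi\rtimes G_K$. Let $\tau\in H^1(Y,H^*)$ be the class of the cocycle $\gamma\sigma\mapsto[\gamma]$. We first compute $r(\tau\cup\tau)$.

The functions of length $\le2$ in $\cA^{\et}_{b,b}$ vanishing at the identity form an extension
\[0\to H\to B\to H\otimes H\to0,\]
the second map being the reduced coproduct. Choose a linear section $s$, so that $\rho(\sigma)=\sigma s-s$ represents the class of $B$ in $H^1(K,\Hom(H\otimes H,H))$. Define a cochain $w$ with values in $H^*\otimes H^*$ by $w(\gamma\sigma)(m)=s(m)(\gamma)$. On $\pi$ we have $w(\gamma\gamma')=w(\gamma)+w(\gamma')+[\gamma]\otimes[\gamma']$, so
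\[(\tau\cup\tau+dw)(\gamma\sigma,\gamma'\sigma')=\sigma w(\gamma')-w(\sigma(\gamma')).\]
The value of this at $m$ is $\rho(\sigma)(m)(\sigma[\gamma'])$. Thus $\tau\cup\tau=\rho\cup\tau$, and $r(\tau\cup\tau)$ is the class of $B$.

Write $\alpha=g_1^*\alpha_1$ and $\beta=g_2^*\alpha_2$. Since $\Fil^2H^1_{\dR}(Y)=0$, the only lifting of $\alpha\otimes\beta$ to $\Fil^2D(B)$ is $[\alpha|\beta]$. So if $s_W$ is a section of $D(B)\to D(H\otimes H)$ respecting the gradings, then
\[\lambda_{\eta\otimes\alpha\otimes\beta}(r(\tau\cup\tau))=\eta\cup\theta,\qquad\theta=[\alpha|\beta]-s_W(\alpha\otimes\beta)\in H^1_{\dR}(Y).\]
As $\alpha\otimes\beta$ has weights $\ge2$, we have $\Psi\theta=\Psi[\alpha|\beta]$. If some $G_j$ is $\Gm$, then $\alpha\otimes\beta$ has weights $\ge3$, so $\Res_x\theta=c_x(\theta)=c_x([\alpha|\beta])$ by Proposition \ref{prop:cx}. Otherwise the $a_x$ are zero. In both cases \eqref{eq:pair} and \eqref{eq:low} give $\eta\cup\theta=[\eta;I(\alpha),I(\beta)]$.

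Finally, $g_j^*\kappa_{G_j}=g_{j*}\tau+g_j(b)^*\kappa_{G_j}$, since the two sides agree on $Y_{\Kb}$ and at $b$. Expand the cup product. The product of the two constant classes is killed by $r$. By \eqref{eq:kummer}, the two cross terms contribute $F_1(b)\,\eta\cup\beta-F_2(b)\,\eta\cup\alpha$. By \eqref{eq:pair} and \eqref{eq:double}, this equals $[\eta;F_1,F_2]-[\eta;I(\alpha),I(\beta)]$.
\end{proof}

\subsection{The regulator formula}

Let $z\in H^{2d-2+n}_{\mathrm{mot}}(X,d-1+n)$ have zero class on $X_{\Kb}$. This is automatic if $X$ is projective and $n>0$, or if $X$ is affine and $d=3-n$. The class $z$ is supported on a curve, and at the generic points of this curve it is given by elements of $K_n^M\otimes\QQ$. So, after enlarging $K$, there is a finite set $T\subset X$ such that
\[z|_{X\setminus T}=\sum_im_i\,\iota_{i*}\{f_{i,1},\dots,f_{i,n}\}.\]
Here $m_i\in\QQ$, the $\iota_i:Y_i\to X\setminus T$ are finite maps from smooth affine curves $Y_i=C_i\setminus S_i$, and the $f_{i,j}$ are units on $Y_i$.

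Let $h:X\to A$ be a morphism to an abelian variety. Take invariant forms $\alpha_1,\dots,\alpha_{2-n}$ on $A$, and put $F_j=\alpha_j(\log_Ah)$. Let $V$ be the dual of
\[H^1_c(X_{\Kb},\Qp)\otimes H^1(A_{\Kb},\Qp)^{\otimes(2-n)}(1-n);\]
it is mixed of weights $\le-n$. The pairing $\tr(\eta\cup h^*\alpha_1\cup\dots\cup h^*\alpha_{2-n}\cup-)$ sends $r(z)$ into $H^1_g(K,V)$, and we write $\lambda_\mu(z)$ for the value of $\lambda_\mu$ on its image.

\begin{theorem}\label{thm:main}
Let $\eta\in H^1_{\dR,c}(X)$ and let $\tilde\eta\in H^1_{\dR,c}(X\setminus T)$ be a lifting of $\eta$; if $n=0$, take both of weight $1$. For $\mu=\eta\otimes\alpha_1\otimes\dots\otimes\alpha_{2-n}$ we have
\[\lambda_\mu(z)=\sum_im_i\,\big[\iota_i^*\tilde\eta;\ \log f_{i,1},\dots,\log f_{i,n},\ \iota_i^*F_1,\dots,\iota_i^*F_{2-n}\big].\]
\end{theorem}

\begin{proof}
By functoriality of $\lambda$, we may replace $X$ by $X\setminus T$ and $\eta$ by $\tilde\eta$. Put $\kappa=h^*\kappa_A$. Poincar\'e duality identifies $V$ with $H^{2d-1}(X_{\Kb},\Qp)\otimes(V_pA)^{\otimes(2-n)}(d-1+n)$. Under this identification the image of $r(z)$ is
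\[r(z)\cup\bar\kappa^{2-n}=r(z\cup\kappa^{2-n});\]
there is no sign, because $(2d-3+n)(2-n)$ is even. The projection formula gives
\[z\cup\kappa^{2-n}=\sum_im_i\,\iota_{i*}\big(f_{i,1}^*\kappa_{\Gm}\cup\dots\cup f_{i,n}^*\kappa_{\Gm}\cup\iota_i^*\kappa^{2-n}\big).\]
Each class in parentheses is a product of two Kummer classes. It vanishes on $Y_{i,\Kb}$, as $Y_i$ is affine, so we may apply $r$ to each term separately. The Gysin map $\iota_{i*}$ is dual to $\iota_i^*$ on $H^1_c$, which is a morphism of mixed representations. The result now follows from Proposition \ref{prop:cup}.
\end{proof}

\begin{corollary}\label{cor:proj}
Suppose $X$ is projective. Let $\eta\in H^1_{\dR}(X)$, and let $\alpha,\beta\in H^0(X,\Omega^1)$ have primitives $F_\alpha,F_\beta$ on $X$. On each $C_i$, choose a base point $b_i\in Y_i(K)$ and a primitive $F_\eta$ of a form of the second kind representing the pullback of $\eta$. Then, omitting pullbacks from the notation,
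\begin{align*}
\lambda_{\eta\otimes\alpha\otimes\beta}(z)&=\sum_im_i\ \eta\cup_{C_i}\big(\Psi[\alpha|\beta]+F_\alpha(b_i)\beta-F_\beta(b_i)\alpha\big)&&(n=0),\\
\lambda_{\eta\otimes\alpha}(z)&=\sum_im_i\sum_{x\in C_i}\Big\langle\log f_{i,1},\int F_\eta\,\alpha\Big\rangle_x&&(n=1),\\
\lambda_\eta(z)&=\sum_im_i\sum_{x\in C_i}\Big\langle\log f_{i,1},\int F_\eta\dlog f_{i,2}\Big\rangle_x&&(n=2).
\end{align*}
If $X$ is an abelian variety or a product of curves of positive genus, or if $n=2$, then these formulae, with $\log p$ as a variable, determine $r(z)$.
\end{corollary}

\begin{proof}
Take $h$ to be an Albanese map and $\tilde\eta$ the lifting of weight $1$, and enlarge $T$ so that the chosen forms have their poles in $S_i$. Each $\iota_i^*\tilde\eta$ has weight $1$, so all the $a_x$ vanish. Now combine Theorem \ref{thm:main} with Definition \ref{def:symbol} and Theorem \ref{thm:index}. For $n=0$, adding constants to $F_\alpha$ and $F_\beta$ has no effect, since $z$ is homologically trivial.

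In the cases listed, $H^{3-n}(X_{\Kb},\Qp)$ is pure, and $\Fil^{2-n}H^{3-n}_{\dR}(X)$ is spanned by the products considered. The class $r(z)$ takes values in a representation of weight $-1-n$, so Proposition \ref{prop:inj} applies.
\end{proof}

\begin{remark}
For $n=1$ and holomorphic $\eta$, the formula reads $\lambda_{\eta\otimes\alpha}(z)=-\sum m_i\int_{\operatorname{div}f_{i,1}}F_\eta\alpha$. Since $r$ commutes with algebraic correspondences, the corollary also computes the pairing of the regulator with any class obtained from $\Fil^{2-n}H^{3-n}_{\dR}$ of an abelian variety by a correspondence of degree zero. We make no claim about other classes, or about cycles of higher dimension.
\end{remark}

\subsection{Products of affine curves}

We return to the three classes of \cite[\S3.3]{BLZ}. Fix $o\in S$. Below, $\alpha$ and $\beta$ are holomorphic forms on $C$, with primitives vanishing at $o$.

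\begin{proposition}\label{prop:affine}
In each of the following cases, the stated formula determines the whole of $r(z)$.
\begin{enumerate}
\item Let $z=\{f,g\}$ on $Y$. Then $\lambda_\eta(z)=[\eta;\log f,\log g]$ for all $\eta\in H^1_{\dR,c}(Y)$.
\item Let $z=(\Delta_Y,f)$ on $Y^2$. It is the restriction of $z'=(\Delta_Y,f)-(Y\times\{o\},f)$ on $Y\times C$, and $\lambda_{\eta\otimes\alpha}(z')=[\eta;\log f,F_\alpha]$ for all $\eta\in H^1_{\dR,c}(Y)$.
\item Let $z$ be the diagonal in $Y^3$. It is the restriction of the Gross--Schoen modified diagonal $z'$ on $C^3$ based at $o$, and $\lambda_{\eta\otimes\alpha\otimes\beta}(z')=[\eta;F_\alpha,F_\beta]$ for all $\eta\in H^1_{\dR}(C)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The classes $z'$ are homologically trivial. In (2) this is because $H^3((Y\times C)_{\Kb})$ is detected by pushforward to $Y$. The formulae follow from Theorem \ref{thm:main}: on each component other than the diagonal, one argument of the symbol is zero.

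In (1) we conclude by Proposition \ref{prop:inj}. In (3) we do the same, using the invariance of $z'$ under permutation of the factors.

In (2), $r(z)$ is the image of the component of $r(z')$ in $H^1(Y_{\Kb})\otimes H^1(C_{\Kb})(2)$, which has negative weights. It remains to find $\lambda_{\omega\otimes\eta}(z')$ for $\omega\in\Fil^1H^1_{\dR,c}(Y)$ and $\eta\in H^1_{\dR}(C)$. Let $\tilde\eta\in H^1_{\dR,c}(Y)$ be the lifting of weight $1$, and $\alpha$ the image of $\omega$ in $\Fil^1H^1_{\dR}(C)$. The tensor $\omega\otimes\tilde\eta$ has no component of weight $0$, and $z$ is symmetric. Hence
\[\lambda_{\omega\otimes\eta}(z')=\lambda_{\omega\otimes\tilde\eta}(z)=-\lambda_{\tilde\eta\otimes\omega}(z)=-\lambda_{\tilde\eta\otimes\alpha}(z').\qedhere\]
\end{proof}

\section{Transcendence of the regulator of the diagonal}

\subsection{Statement}

It is natural to ask for an analogue of Theorem \ref{thm:index} in which both $\alpha$ and $\beta$ are holomorphic, so that all three regulators would be given by integrals. We show that there is none, even if longer words and auxiliary curves are allowed.

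For an algebraically closed subfield $k\subset\Kb$, let $\mathcal{I}_k\subset\Kb$ be the field generated over $k$ by all iterated integrals $\bp_{b,y}(w)$ and all local indices $c_x(w)$, for all curves, points and forms defined over $k$. It contains every term of the formulae of Corollary \ref{cor:proj} for $n=1,2$, when the data are defined over $k$ and the primitives vanish at $k$-rational points.

Let $g\ge3$. Let $\cM$ be a smooth geometrically connected variety over a number field $k_0\subset K$, carrying a family of pointed curves $(C_s,o)$ of genus $g$ which dominates the moduli space $\cM_g$. Let $z_s=C_s-[-1]_*C_s$ be the Ceresa cycle in the Jacobian $J_s$. By Corollary \ref{cor:proj},
\[\lambda_{\eta\wedge\alpha\wedge\beta}(z_s)=2\,[\eta;F_\alpha,F_\beta],\]
which is twice the regulator in Proposition \ref{prop:affine}(3).

\begin{theorem}\label{thm:trans}
For all $s$ outside a meagre subset of $\cM(K)$, the following holds. Let $k$ be the algebraic closure of $k_0(s)$ in $\Kb$, and let $\mu_1,\dots,\mu_q$ be a $k$-rational basis of $\Fil^2H^3_{\dR}(J_s)_{\mathrm{prim}}$, where $q=\frac12\binom{2g}{3}-g$. Then $\lambda_{\mu_1}(z_s),\dots,\lambda_{\mu_q}(z_s)$ are algebraically independent over $\mathcal{I}_k$.
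\end{theorem}

By Baire's theorem, such $s$ are dense in $\cM(K)$.

\subsection{Variation in families}

\begin{theorem}[\cite{Sch,LZ,DLLZ,Shi}]\label{thm:RH}
Let $\mathbb{L}$ be a lisse $\Qp$-sheaf on a smooth $K$-variety $\cM'$, with de Rham fibres at closed points.
\begin{enumerate}
\item There is an associated filtered algebraic bundle $\cD(\mathbb{L})$ with regular connection. The functor $\cD$ is an exact tensor functor compatible with pullback, and equals $\DD_{\dR}$ on points. On the cohomology of a smooth projective family it gives the Gauss--Manin connection.
\item The space of global horizontal sections of $\cD(\mathbb{L})$ is $\DD_{\dR}(H^0(\cM'_{\Kb},\mathbb{L}))$.
\item After a finite extension of $K$, the sheaf $\mathbb{L}$ is horizontal semistable on an analytic neighbourhood of any given closed point. Thus parallel transport identifies the $(\varphi,N)$-modules of nearby fibres.
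\end{enumerate}
\end{theorem}

Let $\cM'\to\cM$ be \'etale, with $\cM'$ affine and geometrically connected. The primitive part of the Abel--Jacobi class of the Ceresa cycle is an extension of lisse sheaves
\[0\to\mathbb{V}\to\mathbb{E}\to\Qp\to0,\qquad\mathbb{V}_s=\big(\textstyle\bigwedge^3H_1(C_s)\big)_{\mathrm{prim}}(-1).\]
Suppose we are also given finitely many smooth families of punctured curves $Y'=C'\setminus S'$ over $\cM'$, with sections $b,y$ and words $w$ in relative forms. We take $S'$ to consist of at least two disjoint sections; adding punctures changes neither integrals nor local indices. Let $\mathbb{L}$ be the direct sum of $\mathbb{E}$ and the \'etale versions of the corresponding modules $R_{b,y}$ and $R_{b,b}$, truncated at a sufficiently large length. It has a weight filtration by lisse subsheaves, and its fibres are mixed.

The functor $\cD$ takes the fibrewise universal unipotent local system on $Y'$ to the fibrewise universal unipotent connection. So it takes the \'etale path modules to the de Rham path modules, and each $w$ is an algebraic section of $\cD(\mathbb{L})^*$.

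By Theorem \ref{thm:RH}(3) and the uniqueness in Proposition \ref{prop:split}, the weight grading on $\cD(\mathbb{L})$ is locally horizontal. Hence $e_W$ and the $\bp_{b,y}$ are locally horizontal sections. So are the $c_x$, since by Proposition \ref{prop:cx} they are the homogeneous liftings of horizontal classes in $\gr^W_{-2}$.

Let $\mu_1,\dots,\mu_q$ be a basis of sections of $\Fil^1\cD(\mathbb{V}^*)$, and let $e_F$ be an algebraic section of $\Fil^0\cD(\mathbb{E})$ lifting $1$. Then the functions
\[\bp_{b,y}(w),\qquad c_x(w),\qquad\nu_i=\lambda_{\mu_i}(z_s)=\mu_i(e_F-e_W)\]
are locally analytic on $\cM'$.

\begin{proposition}\label{prop:germs}
At any $s\in\cM'(\Kb)$, the germs of $\nu_1,\dots,\nu_q$ are algebraically independent over the field generated by $\Kb(\cM')$ and the germs of the $\bp_{b,y}(w)$ and $c_x(w)$.
\end{proposition}

\begin{proof}
Let $G\subset\mathrm{GL}(D(\mathbb{L}_s))$ be the differential Galois group of $\cD(\mathbb{L})$, and $\fg$ its Lie algebra. After passing to a finite \'etale cover, we may assume $G$ is connected. Fix an isomorphism $\Kb\cong\mathbf{C}$.

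\emph{Step 1: $\fg$ is graded by weight.} The graded pieces of $\mathbb{L}$ are built from the first cohomology of families of curves. So the image of $G$ in $\mathrm{GL}(\gr^W)$ is the Zariski closure of the topological monodromy group, which is semisimple \cite[4.2.9]{Del}. The kernel is unipotent. Hence $G$ has no non-trivial characters, and by Chevalley's theorem it is the group fixing its invariant tensors. It is therefore enough to show that these invariants form graded subspaces.

Let $\mathbb{T}$ be a tensor construction on $\mathbb{L}$. By Theorem \ref{thm:RH}(2), its $G$-invariants are $D(Q)$, where $Q=H^0(\cM'_{\Kb},\mathbb{T})\subset\mathbb{T}_s$. The Betti version of $\mathbb{T}$ is a variation of mixed Hodge structure of geometric origin. By the theorem of the fixed part \cite{SZ}, $\gr^W_wQ$ comes from a Hodge substructure of $\gr^W_w\mathbb{T}_s$. The latter has a Galois-equivariant polarization, induced by cup products on the curves. Taking orthogonal complements, we see that $\gr^W_wQ$ is a direct summand of a pure representation. So $Q$ is mixed, and $D(Q)$ is a graded subspace by Proposition \ref{prop:split}.

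We may thus write $\fg=\bigoplus_{j\le0}\fg_j$, with $\fg_0$ semisimple.

\emph{Step 2: a subspace of $\fg_{-1}$.} The image of $\pi_1(\cM'(\mathbf{C}))$ in the mapping class group has finite index, so $D(\mathbb{V}_s)$ is an irreducible $\fg_0$-module. The Torelli group acts on $\mathbb{E}$ through twice the Johnson homomorphism \cite{Hain}, which is non-zero on every subgroup of finite index. So $\mathbb{E}$ does not split over $\cM'_{\Kb}$, and $\fg\,e_W\ne0$ by Theorem \ref{thm:RH}(2).

Only $\fg_{-1}$ can move $e_W$. Hence the $\fg_0$-equivariant map $\fg_{-1}\to D(\mathbb{V}_s)$ given by $\delta\mapsto\delta e_W$ is surjective. Choose a $\fg_0$-submodule $\mathfrak{v}\subset\fg_{-1}$ which it maps isomorphically.

\emph{Step 3: $\mathfrak{v}$ kills $\bp_{b,y}$ and $c_x$.} We first claim that $\Hom_{\fg_0}(\mathfrak{v},H_1(C'))=0$ for each of our families $C'$. Otherwise, by the theorem of the fixed part, there would be a non-zero flat map $\mathbb{V}_{\mathbf{C}}\to H_1(C',\mathbf{C})$ of pure Hodge type. It would be injective, by irreducibility. This is impossible, since $\mathbb{V}$ has four Hodge types for $g\ge3$, and $H_1(C')$ has two.

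Now $\fg_0$ kills $\bp_{b,y}$, so $\delta\mapsto\delta\bp_{b,y}$ is an equivariant map from $\mathfrak{v}$ to the weight $-1$ part of $R_{b,y}$. That part is $H_1(C')$, so the map is zero.

Similarly, the two-sided ideal of $R=R_{b,b}$ generated by $c_x$ is $\fg$-stable, being the kernel of the map induced by $Y'\subset Y'\cup\{x\}$. Its part of weight $-2$ is the line spanned by $c_x$, which the semisimple algebra $\fg_0$ must kill. Its part of weight $-3$ is $R_{-1}c_x+c_xR_{-1}$, a quotient of $H_1(C')^{\oplus2}$. So the equivariant map $\delta\mapsto\delta c_x$ also vanishes on $\mathfrak{v}$.

\emph{Step 4: conclusion.} All our germs lie in the Picard--Vessiot field of $\cD(\mathbb{L})$ at $s$, on which $G(\Kb)$ acts. For $\delta\in\mathfrak{v}$, the element $\exp\delta$ fixes the germs of $\bp_{b,y}(w)$ and $c_x(w)$. It sends $\nu_i$ to $\nu_i-\mu_i(\tilde v)$, where $\tilde v$ is the horizontal germ through $v=\delta e_W$.

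So a relation $P(\nu_1,\dots,\nu_q)=0$ over the field in the statement gives
\[P\big(\nu_1-\mu_1(\tilde v),\dots,\nu_q-\mu_q(\tilde v)\big)=0\qquad\text{for all }v\in D(\mathbb{V}_s).\]
This is then a polynomial identity in $v$. The linear forms $v\mapsto\mu_i(\tilde v)$ are independent over the Picard--Vessiot field, because they are independent at $s$. Hence $P=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:trans}}

Consider data, all defined over $\overline{\QQ}\subset\Kb$, consisting of $\cM'$, families, sections, words and $\mu_i$ as above, together with a polynomial over $\mathcal{O}(\cM')$ in the $\nu_i$, $\bp_{b,y}(w)$ and $c_x(w)$. There are countably many such data, and each gives a locally analytic function $\phi$ on $\cM'$.

For each finite extension $L/K$ over which the data are defined, the points of $\cM'(L)$ lying over $\cM(K)$ form a second countable $K$-analytic manifold, \'etale over $\cM(K)$. The boundary of the zero set of $\phi$ in this manifold is nowhere dense, so its image in $\cM(K)$ is meagre. We discard these countably many images. We also discard the points lying on proper subvarieties of $\cM$ defined over $k_0$.

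Let $s$ be a remaining point, and suppose the $\lambda_{\mu_i}(z_s)$ satisfy a polynomial relation over $\mathcal{I}_k$. Clear denominators. Since $s$ is generic over $k_0$, the relation spreads out to one of our data, and becomes $\phi(s')=0$ at some point $s'$ above $s$. By the choice of $s$, the function $\phi$ vanishes on a $K$-analytic neighbourhood of $s'$, so its germ is zero. By Proposition \ref{prop:germs}, the coefficients of the relation vanish as germs, and hence at $s'$. So the relation is trivial.\qed

\end{document}
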